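\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\PaCD}{\mathsf{PaCD}}
\newcommand{\grt}{\mathsf{GRT}}
\newcommand{\krv}{\mathsf{KRV}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\TAut}{\operatorname{TAut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\rp}{\mathring{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

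\title[Comparing $\grt$ and $\krv$ by deleting strands]{Comparing the Grothendieck-Teichm\"uller and Kashiwara-Vergne groups by deleting strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dancso, Hogan and Robertson gave a construction which turns automorphisms of parenthesised chord diagrams into automorphisms of arrow diagrams, and proved that it realises the Alekseev-Torossian embedding $\rho:\grt_1\to\krv$. We give a short proof of their theorem. The main observation is that the construction, which takes place on four strands, amounts to deleting a strand in two ways. It therefore records the action of an automorphism of chord diagrams on the endomorphisms of the single object $0(12)$. We do not assume the Alekseev-Torossian theorem, which is obtained along the way. We also show that the resulting automorphism of arrow diagrams extends the given automorphism of chord diagrams.
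\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Drinfel'd associators and solutions of the Kashiwara-Vergne equations can both be viewed as universal finite type invariants, or \emph{homomorphic expansions}. The former are the expansions of parenthesised braids, with values in parenthesised chord diagrams $\PaCD$ \cite{BN98}. The latter are the expansions of welded foams, with values in arrow diagrams $\A$ \cite{WKO2}. Accordingly, the graded symmetry groups of the two problems are automorphism groups of diagrams:
\[
\tau:\Aut(\PaCD)\xrightarrow{\ \cong\ }\grt_1
\qquad\text{and}\qquad
\Theta:\Aut_v(\A)\xrightarrow{\ \cong\ }\krv .
\]
The first isomorphism is due to Bar-Natan \cite{BN98}, and the second to Dancso, Halacheva and Robertson \cite{DHaR}.

On the algebraic side, Alekseev and Torossian \cite{AT12} found an embedding $\rho:\grt_1\to\krv$, for which they later gave a closed formula with Enriquez \cite{AET}. Dancso, Hogan and Robertson \cite{DHoR} found its diagrammatic counterpart. They evaluate $F\in\Aut(\PaCD)$ on a four-strand morphism $\beta$ and ``strip'' the result down to an arrow diagram on two strands, which prescribes the value of an automorphism $\rp(F)$ on a vertex (Construction~\ref{cons}). Their main result \cite[Theorem 3.7, Corollary 3.14]{DHoR} is the following.

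\begin{thm*}[Theorem~\ref{thm:main}]
Stripping defines an injective homomorphism $\rp$, and this square of prounipotent groups commutes:
\[
\begin{tikzcd}
\Aut(\PaCD)\arrow[r,"\rp"]\arrow[d,"\tau"',"\cong"] & \Aut_v(\A)\arrow[d,"\Theta","\cong"']\\
\grt_1\arrow[r,"\rho"'] & \krv.
\end{tikzcd}
\]
\end{thm*}

The proof in \cite{DHoR} writes $F(\beta)$ as a product of four associator factors, strips them one by one, and follows the arrow endings through a conjugation. The hexagon equation matches the outcome with $\rho$. Multiplicativity is checked using the group law of $\grt_1$ and an identity of Drinfel'd. Both this proof and the alternative one in \cite[Appendix A]{DHoR} quote the theorem that $\rho$ takes values in $\krv$, and \cite[Remark A.8]{DHoR} proposes the much longer double tree construction of \cite{WKO3} as a way to avoid doing so.

In this paper we never expand $F(\beta)$. The chords $t^{01},t^{02}$ generate a free Lie algebra of endomorphisms of the object $0(12)$, and $F$ restricts to an automorphism $g_F$ of it. Being a restriction, $F\mapsto g_F$ is a homomorphism, and one reads off that $g_F=\rho\tau(F)$. Stripping turns out to be a pair of strand deletions (Lemma~\ref{lem:strip}). Since $F$ commutes with deletions, the stripped diagram represents $g_F$. Finally, comparing the objects $0((12)3)$ and $0(1(23))$ shows that $g_F\in\krv$, so the Alekseev-Torossian theorem need not be quoted.

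\medskip

The use of an extra strand is due to Alekseev, Enriquez and Torossian. The introduction of \cite{AET} states equation~\eqref{eq:twist} below and points out that it can be used to show that $\rho$ lands in $\krv$. The last step of that argument is a vanishing result from \cite{AT12}, which we reprove. Dancso, Halacheva, Laplante-Anfossi, Robertson and Singh \cite{DHLRS} recast \cite{AET} in terms of braids with a frozen strand, and Lemma~\ref{lem:split} is the graded analogue of composition formulas found in both papers. Related approaches to $\rho$ use the Goldman-Turaev Lie bialgebra \cite{Kuno,NB}. Stripping goes back to Bar-Natan and Dancso \cite{WKO3}, and the description of tangential automorphisms by diagrams with heads and tails separated, as in Lemma~\ref{lem:slide}, is developed by Bar-Natan in \cite{WKO4}. Our contribution is the description of stripping by deletions, which joins these two lines of work, and the short proof that results.

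\subsection{Structure and Conventions}
Section~\ref{sec:prelim} states what we quote: the isomorphisms $\tau$ and $\Theta$ which appear in the theorem, the description of arrow diagrams by trees and wheels, and formal properties of infinitesimal braids and the Jacobian. Section~\ref{sec:map} contains the proof. From \cite{DHoR} we take only the definition of $\rp$. Appendix~\ref{sec:extend} is not needed for the main theorem. It shows that $\rp(F)$ extends $F$, a property which motivates the construction in \cite{DHoR} and appears there as a hypothesis.

We work over $\Q$. All graded objects are completed by degree, and all maps are continuous. Diagrams and morphisms are multiplied from left to right, so $DE$ is $D$ drawn below $E$. Automorphisms are composed as functions.

\section{Preliminaries: Lie algebras, chord diagrams, and arrow diagrams}\label{sec:prelim}

\subsection{Tangential automorphisms and infinitesimal braids}\label{sec:taut}
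This material can be found in \cite[Section 1]{AET}. Let $\lie_n$ be the free Lie algebra on $x_1,\dots,x_n$; we also write $x,y,z$ for $x_1,x_2,x_3$. Suppose that $U_1,\dots,U_n\in\exp(\lie_n)$ and that $x_i$ does not occur in the linear part of $U_i$. Then $(U_1,\dots,U_n)$ denotes the automorphism $x_i\mapsto U_ix_iU_i^{-1}$. These automorphisms form the group $\TAut_n$. Each one determines its tuple, since the centraliser of $x_i$ in $\lie_n$ is $\Q x_i$.

To \emph{double} an index $k$ into $k$ and $l$, substitute $x_k+x_l$ for $x_k$ in every entry, and repeat the $k$th entry in position $l$. One can also extend an automorphism by fixing new generators. For $g=(U_1,U_2)$ we use the usual superscripts, for example
\[
g^{12,3}=\big(U_1(x+y,z),\,U_1(x+y,z),\,U_2(x+y,z)\big),\qquad
g^{1,2}=\big(U_1(x,y),\,U_2(x,y),\,1\big).
\]

For a finite set $I$ of strands, the Lie algebra $\ft_I$ is generated by \emph{chords} $t^{ij}=t^{ji}$, subject to $[t^{ij},t^{kl}]=0$ and $[t^{ij},t^{ik}+t^{jk}]=0$ for distinct indices. We put $\ft_n=\ft_{\{1,\dots,n\}}$. The \emph{deletion} $d_i$ sends the chords meeting strand $i$ to zero. The kernel of $d_0:\ft_{\{0,\dots,n\}}\to\ft_n$ is freely generated by the chords $x_i=t^{0i}$, and we identify it with $\lie_n$. Conjugation by $f\in\exp(\ft_n)$ gives an element $\Ad f\in\TAut_n$ which fixes $x_1+\dots+x_n$.

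Let $\cyc_n$ be the space of cyclic words $\tr(w)$ in $x_1,\dots,x_n$. The \emph{Jacobian} $J:\TAut_n\to\cyc_n$ is the group cocycle which integrates the divergence. Its values lie in degrees at least two, it commutes with doubling and with extension, and
\begin{equation}\label{eq:J}
J(g\circ h)=J(g)+g\cdot J(h),\qquad J(\Ad f)=0\quad\text{for } f\in\exp(\ft_n).
\end{equation}
(The last identity holds because each generator $t^{ij}$ has divergence zero.) The group $\krv$ consists of those $g\in\TAut_2$ for which
\[
g(x+y)=x+y\quad\text{and}\quad J(g)=\tr\big(s(x+y)-s(x)-s(y)\big)\ \text{ for some } s\in u^2\Q[[u]].
\]

\subsection{Parenthesised chord diagrams}
The objects of $\PaCD$ are parenthesised words with distinct letters. If $P$ and $Q$ have the same set of letters $I$, the space of morphisms $P\to Q$ is the Hopf algebra $U(\ft_I)$. Strands can be relabelled or deleted, and one morphism can be inserted into a strand of another. In particular, a strand can be doubled.

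The group $\Aut(\PaCD)$ consists of the linear automorphisms which fix the objects, respect composition, coproducts and the operations above, and fix all morphisms on at most two strands. For such an $F$, we write $F[P\to Q]\in\exp(\ft_I)$ for its value on the chordless morphism from $P$ to $Q$.

The group $\grt_1$ consists of the solutions $\Psi\in\exp(\lie_2)$ of the inversion equation $\Psi(x,y)^{-1}=\Psi(y,x)$ and of Drinfel'd's hexagon and pentagon equations \cite{Drin}. We will not compute with the last two.

\begin{theorem}[{\cite[Propositions 4.5, 4.8]{BN98}; see also \cite[Chapter 10]{Fresse}}]
There is an isomorphism $\tau:\Aut(\PaCD)\to\grt_1$, $F\mapsto\Psi$, given by $F[(12)3\to1(23)]=\Psi(t^{12},t^{23})$.
\end{theorem}

Deleting strand $1$ or strand $3$ shows that $\Psi$ has no linear term. We define\footnote{With the opposite order of multiplication, $\Psi$ is replaced by $\Psi^{-1}$. The same automorphism is then written $x\mapsto\Psi(-x-y,x)^{-1}x\,\Psi(-x-y,x)$, and similarly for $y$, as in \cite[Lemma 3.8]{DHoR}.}
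\begin{equation}\label{eq:rho}
\rho(\Psi)=\big(\Psi(-x-y,x),\,\Psi(-x-y,y)\big).
\end{equation}
For the moment $\rho$ is only a map of sets $\grt_1\to\TAut_2$.

\subsection{Arrow diagrams and their automorphisms}
An arrow diagram is a collection of arrows with heads and tails on a skeleton, taken modulo local relations. We refer to \cite{WKO2,DHaR} for the circuit algebra $\A$ of all such diagrams. Those on $n$ upward strands form a Hopf algebra $\A(\uparrow_n)$. The product is stacking, and the coproduct sums over all ways of dividing the arrows between two copies of the skeleton.

Let $a^{ij}$ be the arrow from strand $i$ to strand $j$; the arrows $a^{ii}$ are called \emph{short}. We will use the relation TC, that adjacent tails commute, and the relation 4T. For distinct $i,j,k$ they give
\[
[a^{ij},a^{ik}]=0\quad(\mathrm{TC}),\qquad\qquad [a^{ij}+a^{ik},a^{jk}]=0\quad(\mathrm{4T}).
\]
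Hence $t^{ij}\mapsto a^{ij}+a^{ji}$ defines a map of Hopf algebras $\alpha:U(\ft_n)\to\A(\uparrow_n)$.

The primitive elements of $\A(\uparrow_n)$ are spanned by \emph{wheels}, which meet the skeleton only in tails, and \emph{trees}, which have one head and whose tails spell a Lie word.

\begin{prop}[{\cite[Proposition 3.19 and its proof]{WKO2}}]\label{prop:gamma}
Add a strand $0$, and embed $\lie_n$ in $\A(\uparrow_{n+1})$ by $x_i\mapsto a^{i0}$. The formula $\gamma(D)(w)=D^{-1}wD$ defines an anti-homomorphism $\gamma$ from the group-like elements of $\A(\uparrow_n)$ to $\TAut_n$. Infinitesimally, a tree with Lie word $u$ and head on strand $i$ acts by $x_i\mapsto[u,x_i]$ and kills the other generators. The kernel of $\gamma$ consists of the exponentials of linear combinations of wheels and short arrows.
\end{prop}

Call $D$ \emph{small} if it is group-like and its degree one part contains no short arrows. The small elements form a group. Write $D^{tr}$ for the class of $D$ modulo wheels. For small $D$ and $E$, the proposition gives
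\begin{equation}\label{eq:rigid}
\gamma(D)=\gamma(E)\iff D^{-1}E=e^w\text{ for a combination of wheels }w\iff D^{tr}=E^{tr}.
\end{equation}

Let $\curlywedge$ be the vertex at which two upward strands merge. A skeleton-preserving automorphism $G$ of $\A$ sends $\curlywedge$ to the same vertex with a diagram $N_G\in\A(\uparrow_2)$ on its two legs. The group $\Aut_v(\A)$ consists of the skeleton- and expansion-preserving automorphisms for which $N_G$ is small.

\begin{theorem}[{\cite[Theorem 5.12]{DHaR}}]\label{thm:Theta}
The map $\Theta(G)=\gamma(N_G)$ is an isomorphism $\Aut_v(\A)\to\krv$.
\end{theorem}

\section{Deriving the map of automorphisms from an extra strand}\label{sec:map}

We begin by recalling \cite[Construction 3.4]{DHoR}. The strands numbered $1,2,3,4$ there are called $p,1,q,2$ here. Let $\gl$ be the linear map on arrow diagrams which glues the top of strand $p$ to the bottom of strand $1$, and the top of strand $q$ to the bottom of strand $2$.

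\begin{cons}\label{cons}
Let $F\in\Aut(\PaCD)$, and let $\beta:(pq)(12)\to(p1)(q2)$ be the chordless morphism.
\begin{enumerate}
\item In $\alpha(F(\beta))$, \emph{puncture} the strands $p$ and $q$. This is the algebra map $\pi$ which sets to zero every diagram with a tail on $p$ or $q$.
\item Cap the strands $1$ and $2$ at the bottom. At the top, merge $p$ with $1$ and $q$ with $2$. Transport the result to $\A(\uparrow_2)$ by the isomorphism $\varphi$ of \cite[Lemma 2.4]{WKO3}. On a diagram with only heads on $p,q$ and only tails on $1,2$, this step is by definition the map $\gl$. No other diagrams will occur.
\end{enumerate}
Call the outcome $T_F$. If there is a unique $G\in\Aut_v(\A)$ with $N_G^{tr}=T_F^{tr}$, set $\rp(F)=G$.
\end{cons}

\begin{theorem}\label{thm:main}
For every $F\in\Aut(\PaCD)$ there is a unique $G\in\Aut_v(\A)$ with $N_G^{tr}=T_F^{tr}$. The maps $\rp:\Aut(\PaCD)\to\Aut_v(\A)$ and $\rho:\grt_1\to\krv$ are well-defined injective homomorphisms of prounipotent groups, and $\Theta\circ\rp=\rho\circ\tau$.
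\end{theorem}

\subsection{The action on an extra strand}
Fix $F\in\Aut(\PaCD)$ and put $\Psi=\tau(F)$. Let $P$ be a word in the letters $1,\dots,n$. Then $F$ acts on the Hopf algebra $\End(0P)$ and commutes with $d_0$, so it restricts to an automorphism $g_P$ of $\lie_n$. Let $P_i$ be the word $P$ with the letter $i$ replaced by $(0i)$, and put
\[
U_{P,i}=F[0P\to P_i].
\]
When $P=(12)$ we write $g_F$ for $g_P$, and
\[
U_1=F[0(12)\to(01)2],\qquad U_2=F[0(12)\to1(02)].
\]

\begin{lemma}\label{lem:probe}
We have $g_P=(U_{P,1},\dots,U_{P,n})\in\TAut_n$. The automorphism $g_F$ fixes $x+y$ and equals $\rho(\Psi)$. The map $F\mapsto g_F$ is an injective homomorphism.
\end{lemma}

\begin{proof}
Deleting $0$ turns $0P\to P_i$ into an identity, so $U_{P,i}\in\exp(\lie_n)$. Deleting all but two strands shows that $U_{P,i}$ has no linear term. The endomorphism $x_i$ of $0P$ is the composite
\[
0P\longrightarrow P_i\xrightarrow{\ t^{0i}\ }P_i\longrightarrow 0P,
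\]
whose outer arrows are chordless. The middle arrow is a two-strand morphism inserted into the identity of $P$, so $F$ fixes it. Therefore $g_P(x_i)=U_{P,i}\,x_i\,U_{P,i}^{-1}$. Similarly, $F$ fixes $x+y\in\End(0(12))$, since this is a single chord with one strand doubled.

The element $t^{12}+x+y$ is central in $\ft_{\{0,1,2\}}$ and $\Psi$ has no linear term, so
\[
U_1=\Psi(x,t^{12})^{-1}=\Psi(t^{12},x)=\Psi(-x-y,x).
\]
As $F$ fixes the chordless interchange of two strands, $U_2=F[0(21)\to(02)1]$. This is $U_1$ with the labels $1$ and $2$ exchanged, and so $g_F=\rho(\Psi)$.

The map $F\mapsto g_F$ is a homomorphism because it is given by restriction. It is injective because $g_F$ determines $U_1$, hence $\Psi$, hence $F$.
\end{proof}

\subsection{Comparing stripping and strand deletion}
For $w\in U(\lie_2)$ and a strand $h\neq1,2$, write $w^{(h)}=w(a^{1h},a^{2h})$. By TC, elements of this form with different $h$ commute.

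\begin{lemma}\label{lem:strip}
$T_F=\gl\big(U_1^{(p)}U_2^{(q)}\big)$.
\end{lemma}

\begin{proof}
Let $\mathfrak k\subset\ft_{\{p,q,1,2\}}$ be the Lie subalgebra generated by the five chords other than $t^{12}$. The defining relations show that $[t^{12},\mathfrak k]\subset\mathfrak k$, so $\mathfrak k$ is the kernel of $d_pd_q$. For $\xi\in\mathfrak k$, regard $d_q\xi$ and $d_p\xi$ as elements of $\lie_2$ by renaming the surviving strand $p$ or $q$ as $0$. Then
\begin{equation}\label{eq:key}
\pi\alpha(\xi)=(d_q\xi)^{(p)}+(d_p\xi)^{(q)}.
\end{equation}
Indeed, both sides are Lie algebra maps which send $t^{pq}\mapsto0$, $t^{pi}\mapsto a^{ip}$ and $t^{qi}\mapsto a^{iq}$ for $i=1,2$.

Now $d_pd_q\beta$ is an identity, so $\log F(\beta)\in\mathfrak k$. Moreover, $d_q\beta$ is $p(12)\to(p1)2$ and $d_p\beta$ is $q(12)\to1(q2)$. As $F$ commutes with deletions, $d_qF(\beta)=U_1$ and $d_pF(\beta)=U_2$. Exponentiating \eqref{eq:key} gives $\pi\alpha(F(\beta))=U_1^{(p)}U_2^{(q)}$, which has only heads on $p,q$ and only tails on $1,2$.
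\end{proof}

\begin{lemma}\label{lem:slide}
The diagram $T_F$ is small, and $\gamma(T_F)=g_F$.
\end{lemma}

\begin{proof}
Gluing preserves coproducts and degrees. So by Lemma~\ref{lem:strip}, $T_F$ is group-like and has no term of degree one.

We compute on five unpunctured strands $p,q,1,2,0$. By 4T, the arrow $a^{p0}$ commutes with
\[
U_1(a^{1p}+a^{10},\,a^{2p}+a^{20})=U_1^{(p)}U_1^{(0)},
\]
where the equality holds because $U_1$ is group-like. Hence
\[
a^{p0}\cdot U_1^{(p)}U_2^{(q)}=U_1^{(p)}U_2^{(q)}\cdot U_1^{(0)}a^{p0}\big(U_1^{(0)}\big)^{-1}.
\]
Apply $\gl$. The left side becomes $a^{10}\,T_F$. On the right, the tail of $a^{p0}$ lies above all the heads on its glued strand, so by TC this side becomes $T_F\cdot U_1^{(0)}a^{10}(U_1^{(0)})^{-1}$. Thus $\gamma(T_F)(x)=U_1xU_1^{-1}$. The same argument with $a^{q0}$ gives $\gamma(T_F)(y)=U_2yU_2^{-1}$.
\end{proof}

\subsection{The Jacobian condition}
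A reader who grants that $\rho$ takes values in $\krv$ can go directly to Section~\ref{sec:end}. Here we prove this fact. Write $g=g_F$.

\begin{lemma}\label{lem:split}
Let $R$ be obtained from $P$ by replacing the letter $k$ with $(kl)$, and let a prime denote the doubling of $k$ into $k$ and $l$. Then $g_R=g_P'\circ g^{k,l}$.
\end{lemma}

\begin{proof}
For $i\neq k,l$, the morphism $0R\to R_i$ is the doubling of $0P\to P_i$, so $U_{R,i}=U_{P,i}'$. For $i=k,l$, move the strand $0$ in two steps: first next to the pair $(kl)$, and then next to $i$. The first step is the doubling of $0P\to P_k$. The second is $0(kl)\to(kl)_i$, inserted into the identity of $P$. Therefore
\[
U_{R,k}=U_{P,k}'\,U_1(x_k,x_l),\qquad U_{R,l}=U_{P,k}'\,U_2(x_k,x_l).
\]
These are the entries of $g_P'\circ g^{k,l}$, since $g_P'$ conjugates both $x_k$ and $x_l$ by $U_{P,k}'$.
\end{proof}

Let $f:P\to Q$ be group-like, and place it beside the strand $0$. For $w\in\lie_n\subset\End(0Q)$, applying $F$ to $fwf^{-1}\in\End(0P)$ shows that
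\begin{equation}\label{eq:nat}
g_P\circ\Ad f=\Ad F(f)\circ g_Q.
\end{equation}

\begin{prop}\label{prop:krv}
$g_F\in\krv$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:probe}, only the condition on $j=J(g)$ is left to check. Take $f$ in \eqref{eq:nat} to be the chordless morphism $(12)3\to1(23)$, and put $\Phi=\Ad\Psi(t^{12},t^{23})$. By Lemma~\ref{lem:split},
\begin{equation}\label{eq:twist}
g^{12,3}\circ g^{1,2}=\Phi\circ g^{1,23}\circ g^{2,3}.
\end{equation}
Since $g^{12,3}$ conjugates $x$ and $y$ by the same element, it fixes every cyclic word in $x,y$. Likewise $g^{1,23}$ fixes every cyclic word in $y,z$. So by \eqref{eq:J}, the Jacobian of \eqref{eq:twist} is
\begin{equation}\label{eq:cocycle}
j(x+y,z)+j(x,y)=\Phi\cdot\big(j(x,y+z)+j(y,z)\big).
\end{equation}

Regard \eqref{eq:cocycle} as a linear equation for $j$. Each $b_m=\tr((x+y)^m-x^m-y^m)$ with $m\geq2$ is a solution, because $\Phi$ is tangential and fixes $x+y+z$. The only cyclic word of degree $m$ which is linear in $y$ is $\tr(x^{m-1}y)$, and its coefficient in $b_m$ is $m$. We can therefore choose $s_m\in\Q$ so that the solution $j-\sum_{m\geq2}s_mb_m$ has no term linear in $y$. It remains to show that this solution is zero.

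Suppose not, and let $c$ be its nonzero part of lowest degree, say $m$. Since $\Phi-\mathrm{id}$ raises degrees,
\[
c(x+y,z)+c(x,y)=c(x,y+z)+c(y,z).
\]
None of the terms other than $c(x,y+z)$ has a part linear in $z$, so the part of $c(x,y+z)$ linear in $z$ vanishes too. Setting $z=y$ in that part gives $c$ with each word multiplied by its degree in $y$. Hence $c=\lambda\tr(x^m)$. The equation now reads $\lambda\tr((x+y)^m)=\lambda\tr(y^m)$, so $\lambda=0$, a contradiction.
\end{proof}

\subsection{The embedding of automorphism groups}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\Aut_v(\A)$. By \eqref{eq:rigid} and Lemma~\ref{lem:slide},
\[
N_G^{tr}=T_F^{tr}\iff\gamma(N_G)=\gamma(T_F)\iff\Theta(G)=g_F.
\]
By Proposition~\ref{prop:krv} and Theorem~\ref{thm:Theta}, exactly one $G$ satisfies the last condition. So $\rp$ is well defined, and Lemma~\ref{lem:probe} gives
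\[
\Theta(\rp(F))=g_F=\rho(\tau(F)).
\]
By the same lemma, $F\mapsto g_F$ is an injective homomorphism. It is a morphism of prounipotent groups, since \eqref{eq:rho} is polynomial in the coefficients of $\Psi$ in each degree. As $\tau$ and $\Theta$ are isomorphisms, the same holds for $\rp$ and $\rho$.
\end{proof}

\appendix

\section{The extension property}\label{sec:extend}

For a morphism $f:P\to Q$ of $\PaCD$, let $\bar\alpha(f)\in\A$ be the \emph{closure} of $\alpha(f)$. It is obtained by attaching the binary tree of $P$ below, built from splitting vertices $\curlyvee$, and the binary tree of $Q$ above, built from merging vertices $\curlywedge$. This is the functor by which $\PaCD$ is mapped to $\A$ in \cite{DHoR} and in \cite[Section 6]{DHaR}; the latter paper uses the Alekseev-Torossian theorem to let $\grt_1$ act on $\A$.

We need some further standard facts. Let $D\mapsto D^*$ be the adjoint on $\A(\uparrow_n)$, which reverses every strand and multiplies a diagram by $-1$ for each head on the skeleton. It is an anti-automorphism which commutes with doubling, fixes wheels, and sends $a^{ij}$ to $-a^{ij}$. Call $D$ \emph{unitary} if $D^*=D^{-1}$. Every $G\in\Aut_v(\A)$ fixes arrows and commutes with unzips, and $N_G$ is unitary \cite[Proposition 5.6]{DHaR}. The value of $G$ on $\curlyvee$ is $N_G^{-1}$, because unzipping an edge which joins $\curlywedge$ to $\curlyvee$ leaves two bare strands.

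\begin{lemma}\label{lem:unitary}
Two small unitary elements with the same image under $\gamma$ are equal.
\end{lemma}

\begin{proof}
By \eqref{eq:rigid}, their ratio is a unitary element $e^w$ with $w^*=w$. So $e^w=e^{-w}$, and $w=0$.
\end{proof}

\begin{theorem}\label{thm:extend}
For every $F\in\Aut(\PaCD)$ we have $\rp(F)\circ\bar\alpha=\bar\alpha\circ F$.
\end{theorem}

\begin{proof}
Put $G=\rp(F)$ and $N=N_G$. Group-like morphisms span a dense subspace, so we may take $f:P\to Q$ group-like. The vertex invariance relation moves a diagram from the stem of a vertex to its legs by doubling. Moving all vertex values to the middle strands in this way, we find that $G(\bar\alpha(f))$ is the closure of
\[
D=N_P^{-1}\,\alpha(f)\,N_Q .
\]
Here $N_P=1$ if $P$ is a single letter, and $N_R=N^{k,l}N_P'$ in the notation of Lemma~\ref{lem:split}, with $N^{k,l}$ denoting $N$ placed on the strands $k,l$.

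By induction, each $N_P$ is small and unitary. The description of trees in Proposition~\ref{prop:gamma} shows that $\gamma$ commutes with doubling on small elements. Since $\gamma(N)=g_F$, Lemma~\ref{lem:split} then gives $\gamma(N_P)=g_P$ for all $P$.

The diagram $\alpha(f)$ is also small and unitary. By TC and 4T, bracketing with $a^{ij}+a^{ji}$ is the same derivation of $\lie_n$ as bracketing with $t^{ij}$, so $\gamma(\alpha(f))=\Ad f^{-1}$. The same applies to $F(f)$. By \eqref{eq:nat},
\[
\gamma(D)=g_Q\circ\Ad f^{-1}\circ g_P^{-1}=\Ad F(f)^{-1}=\gamma\big(\alpha(F(f))\big),
\]
and Lemma~\ref{lem:unitary} gives $D=\alpha(F(f))$.
\end{proof}

\begin{remark}
The identity $G\circ\bar\alpha=\bar\alpha\circ F$ does not determine $G$ on its own. By Lemma~\ref{lem:unitary}, the automorphism $H=\Theta^{-1}(\Ad e^{-t^{12}})$ has vertex value $\alpha(e^{t^{12}})$. For $H$, every $N_P$ is the image under $\alpha$ of the central element $\exp(\sum_{i<j}t^{ij})$, so $H\circ\bar\alpha=\bar\alpha$. The uniqueness statement in \cite[Theorem 3.5]{DHoR} thus needs a normalisation. In Theorem~\ref{thm:main} this is supplied by the condition $N_G^{tr}=T_F^{tr}$, which is how $\rp$ is defined in \cite[Section 3.2]{DHoR}.
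\end{remark}

\begin{thebibliography}{DHLRS25}

\bibitem[AET10]{AET} A. Alekseev, B. Enriquez and C. Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 143--189. References are to the version arXiv:0903.4067.

\bibitem[AT12]{AT12} A. Alekseev and C. Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. (2) \textbf{175} (2012), 415--463.

\bibitem[BN98]{BN98} D. Bar-Natan, \emph{On associators and the Grothendieck--Teichm\"uller group I}, Selecta Math. (N.S.) \textbf{4} (1998), 183--212.

\bibitem[BN15]{WKO4} D. Bar-Natan, \emph{Finite type invariants of w-knotted objects IV: some computations}, arXiv:1511.05624.

\bibitem[BND17]{WKO2} D. Bar-Natan and Z. Dancso, \emph{Finite type invariants of w-knotted objects II: tangles, foams and the Kashiwara--Vergne problem}, Math. Ann. \textbf{367} (2017), 1517--1586.

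\bibitem[BND]{WKO3} D. Bar-Natan and Z. Dancso, \emph{Finite type invariants of w-knotted objects III: the double tree construction}, preprint.

\bibitem[DHLRS25]{DHLRS} Z. Dancso, I. Halacheva, G. Laplante-Anfossi, M. Robertson and C. Singh, \emph{Genus zero Kashiwara--Vergne solutions from braids}, arXiv:2507.16243.

\bibitem[DHaR23]{DHaR} Z. Dancso, I. Halacheva and M. Robertson, \emph{A topological characterisation of the Kashiwara--Vergne groups}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:2106.02373.

\bibitem[DHoR22]{DHoR} Z. Dancso, T. Hogan and M. Robertson, \emph{A knot-theoretic approach to comparing the Grothendieck--Teichm\"uller and Kashiwara--Vergne groups}, arXiv:2211.11370.

\bibitem[Dri91]{Drin} V. G. Drinfel'd, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

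\bibitem[Fre17]{Fresse} B. Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups, Part 1}, Math. Surveys Monogr. 217, Amer. Math. Soc., 2017.

\bibitem[Kun25]{Kuno} Y. Kuno, \emph{Emergent version of Drinfeld's associator equations}, arXiv:2504.02549.

\bibitem[NB25]{NB} R. Navarro-Betancourt, \emph{A functorial approach to Kashiwara--Vergne}, arXiv:2512.04091.

\end{thebibliography}

\end{document}
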